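\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{cortheorem}{Correspondence Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{ex*}{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\bdd}{\partial \D}
\newcommand{\A}{\mathcal A}
\renewcommand{\H}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Invariant accesses and boundary fixed points]{Invariant accesses and boundary fixed points: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a simply connected invariant Fatou component of a meromorphic map $f:\C\to\clC$. A theorem of Bara\'nski, Fagella, Jarque and Karpi\'nska relates the invariant accesses to boundary points of $U$ to the boundary fixed points of the associated inner function. We give a short proof of this theorem, including the correspondence between accesses and radial limits on which it rests. An estimate obtained from the maximum principle yields explicit homotopies between landing curves, and one rescaling of the Riemann map shows that the finite landing points in question are fixed and weakly repelling.
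\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\clC$ be a meromorphic map, rational or transcendental. Its \emph{Fatou set} is the largest open set on which the iterates $f^n$ are defined and normal, and the rest of the sphere is its \emph{Julia set}. If $U\subsetneq\C$ is a simply connected component of the Fatou set with $f(U)\subset U$, then a Riemann map $\varphi:\D\to U$ conjugates $f|_U$ to a self-map $g$ of the unit disc. In general $\varphi$ has no continuous extension to the circle, and it is natural to ask what the fixed points of $g$ on $\bdd$ say about the boundary of $U$.

For rational maps this question was studied by Pommerenke \cite{pom86} and Petersen \cite{petersen}, who also compared the multipliers of $f$ and $g$. Hubbard, Schleicher and Sutherland \cite{hss} used accesses to infinity to find starting points for Newton's method of polynomials. For entire maps, accesses to infinity were investigated, among others, by Baker and Dom\'{\i}nguez \cite{bd}. The general meromorphic case was treated by Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk}. Their main result, Theorem~A below, is the basis of their count of invariant accesses for Newton maps, and it has recently been applied in \cite{abf}. It relies on a folklore Correspondence Theorem between accesses and radial limits, also proved in \cite{bfjk} and later extended to multiply connected domains by Ferreira and Jov\'e \cite{fj}.

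The proof in \cite{bfjk} has a topological part and a dynamical part. The first counts the complementary components of a union of two curves, and uses the theorems of Torhorst, Carath\'eodory, Fatou and Lindel\"of. The second uses the Lehto--Virtanen Theorem, two lemmas on hyperbolic distance, and a modified Snail Lemma, proved by approximating a rotation number by rationals and computing the index of a loop.

Our purpose is to prove the same theorem by simpler means. One inequality, the Cone Lemma, replaces the topological part and all the boundary theorems just named. One normal limit replaces the three dynamical lemmas. Apart from the Julia--Wolff Lemma, which already enters the definition of a regular fixed point, we use only the material of a first course in complex analysis.

\section{Main Results}

Let $U\subsetneq\C$ be a simply connected domain, let $\varphi:\D\to U$ be a Riemann map and put $z_0=\varphi(0)$. Boundaries are taken in $\clC$. A curve $\gamma$ defined on $[0,1)$ \emph{lands} at $v$ if $\gamma(t)\to v$ as $t\to1^-$. For $v\in\bd U$, let $\Gamma(v)$ be the set of curves $\gamma:[0,1)\to U$ which start at $z_0$ and land at $v$. The definitions below are those of \cite{bfjk}.

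\begin{defn}[{\bf Access}{}]
Curves $\gamma_0,\gamma_1\in\Gamma(v)$ are \emph{homotopic} if there is a continuous map $K:[0,1]^2\to\clC$ such that, for all $s\in[0,1]$ and $t\in[0,1)$,
\[
K(0,s)=z_0,\quad K(1,s)=v,\quad K(t,s)\in U,\quad K(t,0)=\gamma_0(t),\quad K(t,1)=\gamma_1(t).
\]
The homotopy classes are the \emph{accesses} from $U$ to $v$.
\end{defn}

\begin{cortheorem}
Let $v\in\bd U$. Then the following hold.
\begin{enumerate}[\rm (a)]
\item For $\gamma\in\Gamma(v)$, the curve $\varphi^{-1}\circ\gamma$ lands at a point $\zeta(\gamma)\in\bdd$, and $\varphi$ has radial limit $v$ at $\zeta(\gamma)$.
\item Curves $\gamma_0,\gamma_1\in\Gamma(v)$ are homotopic if and only if $\zeta(\gamma_0)=\zeta(\gamma_1)$.
\end{enumerate}
Hence $\gamma\mapsto\zeta(\gamma)$ induces a bijection from the set of accesses to $v$ onto the set of points of $\bdd$ at which $\varphi$ has radial limit $v$.
\end{cortheorem}

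We say that an access and its image under this bijection \emph{correspond} to each other. From now on $U$ is an invariant Fatou component of a meromorphic map $f$, and
\[
g=\varphi^{-1}\circ f\circ\varphi:\D\to\D
\]
is the \emph{associated inner function}. For $\gamma\in\Gamma(v)$, let $f_*\gamma$ be a curve which goes from $z_0$ to $f(z_0)$ in $U$ and then follows $f\circ\gamma$. The choice of the initial piece will play no role.

\begin{defn}[{\bf Invariant access}{}]
An access $\A$ is \emph{invariant} if $f_*\gamma\in\A$ for some $\gamma\in\A$.
\end{defn}

\begin{defn}[{\bf Regular boundary fixed point}{}]
We call $\zeta\in\bdd$ a \emph{boundary fixed point} of $g$ if $g(t\zeta)\to\zeta$ as $t\to1^-$. In this case, by the Julia--Wolff Lemma \cite[Proposition~4.13]{pombook}, the \emph{angular derivative}
\[
a=\lim_{t\to1^-}\frac{g(t\zeta)-\zeta}{(t-1)\zeta}
\]
exists and is a positive real number or infinity. The point $\zeta$ is \emph{regular} if $a$ is finite.
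\end{defn}

A fixed point $v\in\C$ of $f$ is \emph{weakly repelling} if $|f'(v)|>1$ or $f'(v)=1$.

\begin{thmA}[Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk}]
Let $U$ be a simply connected invariant Fatou component of a meromorphic map $f:\C\to\clC$, with $\varphi$ and $g$ as above.
\begin{enumerate}[\rm (a)]
\item Every invariant access from $U$ to a point $v\in\bd U$ corresponds to a boundary fixed point of $g$, and either $v=\infty$ or $f(v)=v$.
\item At every regular boundary fixed point $\zeta$ of $g$, the map $\varphi$ has a radial limit $v\in\bd U$. Either $v=\infty$ or $v$ is a weakly repelling fixed point of $f$, and the access to $v$ corresponding to $\zeta$ is invariant.
\end{enumerate}
\end{thmA}

\begin{rem*}
Several of our devices are classical. The product $h(w)\overline{h(\bar w)}$ in Lemma~\ref{lem:reflection} comes from a standard proof of Lindel\"of's theorem on asymptotic values (see \cite[Section~8.4]{rudin}), and the Cone Lemma is a uniform version of that theorem. The square root in Lemma~\ref{lem:bounded} is borrowed from the proof of the Riemann Mapping Theorem. Lemma~\ref{lem:rescaling} adapts the normal family proof of the Snail Lemma (see \cite[Section~IV.2]{cg}): we rescale the Riemann map instead of the iterates of $f$, so no invariant curve is needed. Related renormalizations at boundary fixed points appear in \cite{poggi}. The deduction of Theorem~A(a), and the use of the connectedness of the limit set in~(b), follow \cite{bfjk}.
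\end{rem*}

Section~\ref{sec:prelim} contains the Cone Lemma. The Correspondence Theorem is proved in Section~\ref{sec:accesses} and Theorem~A in Section~\ref{sec:proofA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and classical facts}

Put
\[
\H=\{z\in\C\mid\Re z>0\},\qquad S=\{x+iy\mid |y|\le x/2\}.
\]
The set $S$ is a closed convex cone. For $\zeta\in\bdd$, the M\"obius map
\[
T_\zeta(z)=\zeta\,\frac{z-1}{z+1}
\]
sends $\H$ onto $\D$, with $T_\zeta(1)=0$ and $T_\zeta(\infty)=\zeta$. It takes $[1,\infty)$ to the radius ending at $\zeta$, and horizontal half-lines to hyperbolic geodesic rays ending at $\zeta$.

Besides the maximum principle and the theorems of Montel (for locally bounded families) and Hurwitz, we need two standard facts about a disc $B$ with centre $p$ and radius $r$.
\begin{itemize}
\item \emph{Harnack's inequality.} If $u$ is positive and harmonic in $B$, then $u(z)\ge u(p)/3$ for $|z-p|\le r/2$.
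\item \emph{Koebe's one-quarter theorem.} If $\psi$ is holomorphic and univalent in $B$ and has no zeros, then $r|\psi'(p)|\le4|\psi(p)|$.
\end{itemize}

\subsection{Bounded functions which are small on a curve}

\begin{lem}[{\bf Reflection Lemma}{}]\label{lem:reflection}
Let $h:\D\to\D$ be holomorphic and let $\sigma$ be a curve in $\D$ joining points $p,q\in\D$. If $|h|\le\varepsilon$ on $\sigma$, then $|h|^2\le\varepsilon$ on the hyperbolic geodesic segment from $p$ to $q$.
\end{lem}

\begin{proof}
Let $z$ be a point of the segment. We may assume that $z\notin\sigma$ and, after applying an automorphism of $\D$, that $p<z<q$ are real. Let $\sigma^*$ be the mirror image of $\sigma$ in the real axis, traversed from $q$ to $p$. The argument of $w-z$ changes by an odd multiple of $\pi$ as $w$ runs along $\sigma$, and by the same amount along $\sigma^*$. So the closed curve $\sigma\cup\sigma^*$ has non-zero index about $z$. Therefore $z$ lies in a bounded component of its complement, which is relatively compact in $\D$. The holomorphic function $F(w)=h(w)\overline{h(\bar w)}$ satisfies $|F|\le\varepsilon$ on $\sigma\cup\sigma^*$, so $|h(z)|^2=|F(z)|\le\varepsilon$ by the maximum principle.
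\end{proof}

\begin{lem}[{\bf Cone Lemma}{}]\label{lem:cone}
Let $h:\D\to\D\setminus\{0\}$ be holomorphic and let $\eta:[0,1)\to\D$ be a curve with $h(\eta(t))\to0$ as $t\to1^-$. Then $\eta$ lands at a point $\zeta\in\bdd$ and, for $\alpha=T_\zeta^{-1}\circ\eta$,
\begin{equation}\label{eq:cone}
h\circ T_\zeta\to0\quad\text{uniformly on the cone }\alpha(t)+S\quad\text{as }t\to1^-.
\end{equation}
In particular,
\begin{equation}\label{eq:angular}
h(T_\zeta(z))\to0\quad\text{as }z\to\infty\text{ with }\arg z\to0,
\end{equation}
so $h$ has radial limit $0$ at $\zeta$.
\end{lem}

\begin{proof}
Choose $s_n\to1^-$ such that $\eta(s_n)$ converges to a point $\zeta$. As $h$ has no zeros, $\zeta\in\bdd$. Put $\alpha=T_\zeta^{-1}\circ\eta$, $k=h\circ T_\zeta$ and $\varepsilon(t)=\sup_{s\ge t}|h(\eta(s))|$, so that $\varepsilon(t)\to0$.

Fix $t$. By Lemma~\ref{lem:reflection}, $|h|^2\le\varepsilon(t)$ on the geodesic segment from $\eta(t)$ to $\eta(s_n)$ for large $n$. Letting $n\to\infty$, we get the same bound on the geodesic ray from $\eta(t)$ to $\zeta$. That is, $|k(\alpha(t)+x)|^2\le\varepsilon(t)$ for all $x\ge0$. Harnack's inequality for $-\log|k|$ in the disc of radius $x$ about $\alpha(t)+x$ now gives
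\[
|k(\alpha(t)+x+iy)|\le|k(\alpha(t)+x)|^{1/3}\le\varepsilon(t)^{1/6}\qquad\text{for }x+iy\in S.
\]
This proves \eqref{eq:cone}. Each cone $\alpha(t)+S$ contains all points of sufficiently large modulus and small argument, so \eqref{eq:angular} follows.

Finally, if $\alpha(t_n)$ were bounded for some sequence $t_n\to1^-$, then the cones $\alpha(t_n)+S$ would have a common point, and $k$ would vanish there by \eqref{eq:cone}. Hence $\alpha(t)\to\infty$, which means that $\eta$ lands at $\zeta$.
\end{proof}

\section{Cones and homotopies: proof of the Correspondence Theorem}\label{sec:accesses}

To apply the Cone Lemma, we first trade $\varphi$ for a bounded function.

\begin{lem}\label{lem:bounded}
For every $v\in\bd U$ there is a holomorphic map $h_v:\D\to\D\setminus\{0\}$ such that, for sequences $z_n\in\D$, we have $h_v(z_n)\to0$ if and only if $\varphi(z_n)\to v$.
\end{lem}

\begin{proof}
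Take a M\"obius map $M$ which sends $v$ to $0$ and some other point of $\clC\setminus U$ to $\infty$. Let $R$ be a holomorphic square root of $M\circ\varphi$. Since $R^2$ is injective and has no zeros, $R(\D)$ is disjoint from the open set $-R(\D)$. Thus $R+R(0)$ is bounded away from $0$, and we can take $h_v=\delta R/(R+R(0))$ with a small $\delta>0$.
\end{proof}

\begin{proof}[Proof of the Correspondence Theorem]
Statement~(a) is the Cone Lemma for $h=h_v$ and $\eta=\varphi^{-1}\circ\gamma$.

To prove~(b), suppose first that $K$ is a homotopy between $\gamma_0$ and $\gamma_1$. By the uniform continuity of $K$, the curve
\[
\gamma(t)=K\Big(t,\,\sin^2\frac1{1-t}\Big),\qquad t\in[0,1),
\]
belongs to $\Gamma(v)$. It agrees with each of $\gamma_0$ and $\gamma_1$ along a sequence of parameters tending to $1$. By~(a), $\zeta(\gamma_0)=\zeta(\gamma)=\zeta(\gamma_1)$.

Conversely, suppose $\zeta(\gamma_0)=\zeta(\gamma_1)=\zeta$. Put $\Phi=\varphi\circ T_\zeta$ and $\alpha_j=\Phi^{-1}\circ\gamma_j$ for $j=0,1$, and define a curve in $\H$ by
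\[
\beta(t)=\alpha_0(t)+3|\alpha_1(t)-\alpha_0(t)|.
\]
Then $\beta(0)=\alpha_j(0)=1$. Moreover $\beta(t)-\alpha_j(t)\in S$ for both $j$, because $3|w|$ and $3|w|-w$ lie in $S$ for every $w\in\C$. So the straight segment from $\alpha_j(t)$ to $\beta(t)$ is contained in $\alpha_j(t)+S$. By \eqref{eq:cone} for $h_v$,
\[
K_j(t,s)=\Phi\big((1-s)\alpha_j(t)+s\beta(t)\big)
\]
tends to $v$ as $t\to1^-$, uniformly in $s\in[0,1]$. Setting $K_j(1,s)=v$, we obtain a homotopy between $\gamma_j$ and $\Phi\circ\beta$. Hence $\gamma_0$ and $\gamma_1$ are homotopic.

By~(a) and~(b), the induced map on accesses is well defined and injective. It is onto: if $\varphi$ has radial limit $v$ at $\zeta$, then $\gamma(t)=\varphi(t\zeta)$ belongs to $\Gamma(v)$ and $\zeta(\gamma)=\zeta$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proofA}

Let $\zeta$ be a regular boundary fixed point of $g$ with angular derivative $a$. Put
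\[
\Phi=\varphi\circ T_\zeta:\H\to U,\qquad G=T_\zeta^{-1}\circ g\circ T_\zeta:\H\to\H,\qquad c=1/a\in(0,\infty),
\]
so that $f\circ\Phi=\Phi\circ G$. For $x=(1+t)/(1-t)$ we have $T_\zeta(x)=t\zeta$, and therefore
\begin{equation}\label{eq:c}
\frac{G(x)}x=\frac{\zeta+g(t\zeta)}{1+t}\cdot\frac{1-t}{\zeta-g(t\zeta)}\to c\qquad\text{as }x\to+\infty.
\end{equation}

\begin{lem}[{\bf Rescaling Lemma}{}]\label{lem:rescaling}
If $\Phi(x_n)\to v\in\C$ for some real sequence $x_n\to+\infty$, then $v$ is a weakly repelling fixed point of $f$.
\end{lem}

\begin{proof}
Since $\Phi$ is a homeomorphism onto $U$, we have $v\in\bd U$. So the maps
\[
\Psi_n(z)=\frac{\Phi(x_nz)-v}{\Phi(x_n)-v},\qquad z\in\H,
\]
are univalent, have no zeros and satisfy $\Psi_n(1)=1$. By Koebe's theorem,
\begin{equation}\label{eq:koebe}
|\Psi_n'(z)/\Psi_n(z)|\le4/\Re z,
\end{equation}
so the branches of $\log\Psi_n$ vanishing at $1$ are locally uniformly bounded. Passing to a subsequence, we may assume that $\Psi_n\to\Psi$ locally uniformly, where $\Psi$ has no zeros and $\Psi(1)=1$. By Hurwitz's theorem, $\Psi$ is constant or univalent.

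Fix $y>0$ and let $w_n=\Phi(x_ny)$. Then $w_n-v=(\Phi(x_n)-v)\Psi_n(y)\to0$. By \eqref{eq:c}, $G(x_ny)/x_n\to cy$, and hence
\[
\frac{f(w_n)-v}{w_n-v}=\frac{\Psi_n\big(G(x_ny)/x_n\big)}{\Psi_n(y)}\to\frac{\Psi(cy)}{\Psi(y)}.
\]
The limit is finite, so $f(v)=v$, and the multiplier $\lambda=f'(v)$ equals $\Psi(cy)/\Psi(y)$ for every $y>0$. It follows that
\[
\Psi(c^m)=\lambda^m\qquad\text{for all integers }m\ge1.
\]

The point $v$ is in the Julia set, so $|\lambda|\ge1$. Suppose $|\lambda|=1$. If $\Psi$ is constant, then $\lambda=\Psi(c)=1$. If $\Psi$ is univalent, choose integers $m_j\ge1$ with $\lambda^{m_j}\to1$. Then $c^{m_j}=\Psi^{-1}(\lambda^{m_j})\to1$. As $c$ is real and positive, this forces $c=1$, and again $\lambda=\Psi(c)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \rm A]
To prove~(a), let $\A$ be an invariant access to $v$, corresponding to $\zeta\in\bdd$, and take $\gamma\in\A$ with $f_*\gamma\in\A$. Both $\gamma$ and $f\circ\gamma$ land at $v$, so $f(v)=v$ unless $v=\infty$. By the Correspondence Theorem, both $\eta=\varphi^{-1}\circ\gamma$ and $g\circ\eta$ land at $\zeta$. The Cone Lemma for $h=(g-\zeta)/2$ and $\eta$ shows that $g$ has radial limit $\zeta$ at $\zeta$.

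To prove~(b), consider the set of limit points of $\Phi(x)$ as $x\to+\infty$. It is a non-empty connected subset of $\bd U$. By Lemma~\ref{lem:rescaling}, each of its points is $\infty$ or a weakly repelling fixed point of $f$. The map $f$ is not the identity, as $U\ne\C$, so it has at most countably many fixed points. Thus the limit set is a single point $v$, and this is the radial limit of $\varphi$ at $\zeta$.

The curve $\gamma(t)=\varphi(t\zeta)$ lies in the access $\A$ corresponding to $\zeta$. By \eqref{eq:c}, $G(x)\to\infty$ and $\arg G(x)\to0$ as $x\to+\infty$. Applying \eqref{eq:angular} to $h_v$ and $\eta(t)=t\zeta$, we get $f(\Phi(x))=\Phi(G(x))\to v$, that is, $f_*\gamma\in\Gamma(v)$. Since $\varphi^{-1}(f(\gamma(t)))=g(t\zeta)\to\zeta$, the Correspondence Theorem gives $f_*\gamma\in\A$. So $\A$ is invariant.
\end{proof}

\begin{rem*}
When $v$ is finite, the proof also bounds its multiplier. Since $f'(v)=\Psi(c)$, integrating \eqref{eq:koebe} from $1$ to $c$ gives $|\log f'(v)|\le4|\log a|$ for a suitable value of $\log f'(v)$. In particular, $a=1$ implies $f'(v)=1$. Sharper inequalities for rational maps can be found in \cite{pom86,petersen}.
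\end{rem*}

\begin{ex*}[{\bf The rescaled limit}{}]
The upper half-plane is an invariant Fatou component of $f(z)=z+\tan z$ (see \cite[Section~7]{bfjk}). For $\Phi(z)=i/z$ we find $1/G(z)=1/z+\tanh(1/z)$, so $c=1/2$ and $v=0$. Here $\Psi(z)=1/z$, and $\Psi(c)=2$ is indeed $f'(0)$. For $\Phi(z)=iz$ we find $G(z)=z+\tanh z$, so $c=1$ and $v=\infty$. Thus both alternatives of Theorem~A(b) occur in the same component.
\end{ex*}

\begin{thebibliography}{99}

\bibitem{abf} M.~Astorg, A.~M.~Benini and N.~Fagella, \emph{A universal model for the bifurcations of asymptotic values}, preprint, arXiv:2603.15466 (2026).

\bibitem{bd} I.~N.~Baker and P.~Dom\'{\i}nguez, \emph{Boundaries of unbounded Fatou components of entire functions}, Ann. Acad. Sci. Fenn. Math. \textbf{24} (1999), 437--464.

\bibitem{bfjk} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Accesses to infinity from Fatou components}, Trans. Amer. Math. Soc. \textbf{369} (2017), 1835--1867; arXiv:1411.5473.

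\bibitem{cg} L.~Carleson and T.~W.~Gamelin, \emph{Complex dynamics}, Springer, New York, 1993.

\bibitem{fj} G.~R.~Ferreira and A.~Jov\'e, \emph{Boundary behaviour of universal covering maps}, arXiv:2409.01070 (2024).

\bibitem{hss} J.~Hubbard, D.~Schleicher and S.~Sutherland, \emph{How to find all roots of complex polynomials by Newton's method}, Invent. Math. \textbf{146} (2001), 1--33.

\bibitem{petersen} C.~L.~Petersen, \emph{On the Pommerenke--Levin--Yoccoz inequality}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 785--806.

\bibitem{poggi} P.~Poggi-Corradini, \emph{Canonical conjugations at fixed points other than the Denjoy--Wolff point}, Ann. Acad. Sci. Fenn. Math. \textbf{25} (2000), 487--499.

\bibitem{pom86} Ch.~Pommerenke, \emph{On conformal mapping and iteration of rational functions}, Complex Variables Theory Appl. \textbf{5} (1986), 117--126.

\bibitem{pombook} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

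\bibitem{rudin} W.~Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.

\end{thebibliography}

\end{document}
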